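# The Non-Backtracking Spectrum of Degree-Corrected Stochastic Block Models with Arbitrary Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of the $k$-th largest eigenvalue modulus of the non-backtracking matrix $B$ in the supercritical Degree-Corrected Stochastic Block Model, for every fixed $k$ and every weight distribution.

The vertices form two balanced communities and carry i.i.d. weights $\phi_u$ with moments $\Phi^{(j)}$. An edge has probability $a\phi_u\phi_v/n$ inside a community and $b\phi_u\phi_v/n$ across. Put $\rho=\frac{a+b}2\Phi^{(2)}>1$ and $\mu_2=\frac{a-b}2\Phi^{(2)}$. If $\Phi^{(2)}<\infty$, the only outliers are $\rho$ and, when $\mu_2^2>\rho$, $\mu_2$. Moreover, *every point* of the circle $|\lambda|=\sqrt\rho$ is a limit of eigenvalues. If $\Phi^{(2)}=\infty$, then $|\lambda_k|\to\infty$ for every $k$. The results on outliers and on the circle extend to positively regular square-integrable kernels.

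We also compute the limiting correlation between the outlier eigenvectors and the planted signal. It is positive exactly when $\Phi^{(3)}<\infty$.

## 1 Introduction

Let $G=(V,E)$ be a graph and $\vec E$ its set of oriented edges. Hashimoto's non-backtracking matrix [15] is given by
$$B_{(u,v),(v',w)}=1_{v=v'}1_{w\ne u}.$$
We list its eigenvalues $\lambda_1,\lambda_2,\dots$ by decreasing modulus, with algebraic multiplicity.

Gulikers, Lelarge and Massoulié [13] studied $B$ in the two-community Degree-Corrected Stochastic Block Model (DC-SBM), with weights in a compact subset of $(0,\infty)$. They proved that $\lambda_1\to\rho$, that $\lambda_2\to\mu_2$ when $\mu_2^2>\rho$, and that all other eigenvalues have modulus at most $\sqrt\rho+o(1)$.

Degree correction is meant to model heterogeneous networks, yet bounded weights exclude power-law degrees. Can hubs create outliers that carry no information? And is the circle of radius $\sqrt\rho$ the true boundary of the bulk?

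We answer both questions. Hubs create no outliers as long as $\rho$ is finite. If $\rho$ is infinite, arbitrarily many eigenvalues escape to infinity. For finite $\rho$ the bulk reaches the circle in every direction, which appears to be new even for Erdős–Rényi graphs of constant mean degree. The eigenvectors are less robust than the eigenvalues: their correlation with the signal vanishes as soon as the third moment of the weights is infinite.

### 1.1 Community detection background

The detectability threshold of the ordinary block model was predicted in [9]. It was attained by Massoulié [18] and by Mossel, Neeman and Sly [21]. The use of $B$ was proposed in [17] and justified by Bordenave, Lelarge and Massoulié [7]. For the DC-SBM, see [13] for detection and [14] for impossibility.

Stephan and Massoulié [25] located the outliers for a large class of inhomogeneous graphs, including graphs with growing degrees. Their bounds are effective when the expected adjacency matrix has rank $n^{o(1)}$ and the edge probabilities satisfy $\log^2(n\max p_{uv})=o(\log n)$. The latter condition fails for weights with a polynomial tail. The effect of hubs on non-backtracking eigenvectors has been studied non-rigorously, for instance in [22].

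### 1.2 Quasi-Ramanujan property

The bound $|\lambda_2|\le\sqrt{\lambda_1}+o(1)$ is an asymptotic graph Riemann hypothesis. With $a=b$, our results establish it for every supercritical Chung–Lu graph whose weights have finite variance.

A matching lower bound was conjectured in [7] and recently proved by McKenzie [19]. He considers graphs that converge locally to a unimodular Galton–Watson tree with mean offspring $\rho>1$ and whose degrees have an exponential moment. For these he shows $|\lambda_k|\ge\sqrt\rho-o(1)$. Thus [13] and [19] together give the limits of the $|\lambda_k|$ for bounded weights.

McKenzie's theorem also covers deterministic graphs, and ours does not. For our random graphs, we remove the moment hypothesis and show that eigenvalues approach each point of the circle.

### 1.3 Outline and main differences with the bounded case

Section 2 states the results and Section 3 collects tools. Section 4 reduces the eigenvalue theorems to two propositions.

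Section 5 proves the first proposition, a resolvent estimate. The proofs in [7, 13, 25] use high trace moments and the absence of tangles at a logarithmic scale. Both are problematic in the presence of hubs. We instead expand the eigenvector equation along a walk until its first self-intersection. The remainder is controlled by a second moment in a weighted norm. Sums of centred variables over self-avoiding paths, and their orthogonality, come from [18, 21, 16]. Other second-moment approaches to spectral radii, through the characteristic polynomial, appear in [6, 20].

Sections 6 and 7 prove the second proposition, which produces eigenvalues. Planting a few paths barely changes the law of the graph. A region with few eigenvalues therefore gives a normal family of Green functions, as in Jentzsch's theorem on the zeros of partial sums. Beyond the circle, the resulting tree recursion is unstable, which gives a contradiction.

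Section 8 treats eigenvectors. The lemmas of Sections 3, 5 and 6 are proved in Appendices A–C.

## 2 Main Results

Let $V=\{1,\dots,n\}$ and $a,b>0$. The spins $\sigma_u\in\{\pm1\}$ are either i.i.d. uniform, or prescribed with $n/2+o(n)$ of each sign. The weights $\phi_u$ are independent of the spins and i.i.d. with an **arbitrary** law on $(0,\infty)$. We write $\Phi^{(j)}=\mathbb E\phi_1^j\le\infty$.

Given spins and weights, edges are independent. The edge $uv$ has probability $\min(1,a\phi_u\phi_v/n)$ if $\sigma_u=\sigma_v$, and $\min(1,b\phi_u\phi_v/n)$ otherwise. Put
$$\rho=\mu_1=\tfrac{a+b}2\Phi^{(2)},\qquad \mu_2=\tfrac{a-b}2\Phi^{(2)}.$$
Limits of random variables are in probability.

**Theorem 2.1.** *Assume $1<\rho\le\infty$.*

*(i) Let $\Phi^{(2)}<\infty$. Put $r_0=2$ if $\mu_2^2>\rho$, and $r_0=1$ otherwise. For every fixed $k$,*
$$\lambda_k\to\mu_k\quad(k\le r_0),\qquad |\lambda_k|\to\sqrt\rho\quad(k>r_0).$$
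*The number of eigenvalues in any open set meeting $\{|\lambda|=\sqrt\rho\}$ tends to infinity.*

*(ii) If $\Phi^{(2)}=\infty$, then $|\lambda_k|\to\infty$ for every fixed $k$.*

Part (i) is a special case of a theorem on inhomogeneous random graphs [4, 5]. Let $(\mathcal S,\pi)$ be a probability space and $\kappa\ge0$ a symmetric integrable function on $\mathcal S^2$. In the graph $G_n$, the vertices have i.i.d. types $\tau_u\sim\pi$. Given the types, edges are independent with probabilities
$$p_{uv}=\min(1,\kappa(\tau_u,\tau_v)/n),\qquad p_{uu}=0.$$
Let $T$ be the integral operator with kernel $\kappa$, and let $\rho\le\infty$ be its norm on $L^2(\pi)$. Call $\kappa$ *positively regular* if the kernel $\kappa^{(j)}$ of $T^j$ is positive almost everywhere for some $j$, and hence for all larger $j$.

**Theorem 2.2.** *Let $\kappa\in L^2(\pi\otimes\pi)$ and $\rho>1$.*

*(i) Let $R>\sqrt\rho$ differ from the moduli of the eigenvalues of $T$. With high probability, $B$ and $T$ have the same number of eigenvalues of modulus at least $R$. Suitably ordered, those of $B$ converge to those of $T$.*

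*(ii) If $\kappa$ is positively regular, the number of eigenvalues of $B$ in any open set meeting $\{|\lambda|=\sqrt\rho\}$ tends to infinity.*

This covers any number of communities, unequal sizes, weight laws that depend on the community, and kernels of infinite rank.

Return to the DC-SBM, and put $\psi_1(u)=\phi_u$ and $\psi_2(u)=\sigma_u\phi_u$. For $k\le r_0$, the eigenvalue $\lambda_k$ is simple and real with high probability.

**Theorem 2.3.** *Let $1<\rho<\infty$ and $k\le r_0$. Let $y$ be a real eigenvector of $B$ for $\lambda_k$, and put $\xi_u=\sum_{v\sim u}y_{uv}$. Then*
$$\frac{\langle\xi,\psi_k\rangle^2}{\|\xi\|^2\|\psi_k\|^2}\to\left(1+\frac{\Phi^{(1)}\Phi^{(3)}}{(\Phi^{(2)})^2}\,\frac{\rho}{\mu_k^2-\rho}\right)^{-1},$$
*where the limit is $0$ if $\Phi^{(3)}=\infty$.*

*If $k=2$ and $\Phi^{(3)}<\infty$, normalise $\|\xi\|^2=n$ and label each $u$ by comparing $\xi_u$ with an independent uniform threshold in $[-L,L]$. For a large constant $L$ and some $\delta>0$, with high probability at least $(\frac12+\delta)n$ labels are correct, up to a global flip.*

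We do not determine the limiting distribution of the bulk. When $\Phi^{(3)}=\infty$, we also leave open whether a nonlinear rounding of $\xi$ detects the communities.

### 2.1 Notation

Let $A$ be the adjacency matrix, $D$ the diagonal degree matrix, $P=(p_{uv})$ and $X=A-P$. Put $c_u=\sum_vp_{uv}^2$ and $p_{\max}=\max p_{uv}$. For a walk or an edge set $\gamma$, we write $A_\gamma$, $X_\gamma$, $p_\gamma$ for the products over its edges. A *path* is a self-avoiding walk.

The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm. Inequalities between vectors are entrywise. We abbreviate "with high probability" to w.h.p. and use $O_{\mathbb P}$, $o_{\mathbb P}$ as usual. Constants may change from line to line.

## 3 Preliminaries

### 3.1 Background on the non-backtracking matrix

For $|z|<1$, define
$$F_G(z)=\det(I-zB),\qquad H=H_G(z)=I+\frac{z^2D-zA}{1-z^2},\qquad M_G=H_G^{-1}-I.$$
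The matrix $H$ is a normalised Bethe Hessian [23]. We use two classical facts [2, 24]. The first is the Ihara–Bass formula
$$F_G=(1-z^2)^{|E|}\det H_G.\tag{3.1}$$
The second is that, for $j\ge1$, the coefficient of $z^j$ in $(M_G)_{uv}$ counts the non-backtracking walks of length $j$ from $u$ to $v$.

For $\xi\in\mathbb C^n$, put $y_{uv}=zA_{uv}(\xi_v-z\xi_u)/(1-z^2)$. Direct substitution gives
$$\xi_u=(H\xi)_u+\sum_vy_{uv},\qquad y_{uv}=zA_{uv}\xi_v-zy_{vu}.\tag{3.2}$$
If $H\xi=0$, then $y=zBy$ and $\xi_u=\sum_vy_{uv}$. Conversely, every solution of $y=zBy$ arises in this way.

Let $G_0$ and a forest $\mathcal T$ be edge-disjoint graphs on the same vertex set, with union $G$. Write $M=M_{G_0}$ and $\Theta=M_{\mathcal T}$. Thus $\Theta_{uv}=z^{\operatorname{dist}_{\mathcal T}(u,v)}$ for distinct vertices in one tree of $\mathcal T$, and all other entries vanish. Since $H_G=H_{G_0}+H_{\mathcal T}-I$, we have $H_G=H_{\mathcal T}(I-\Theta M)H_{G_0}$. Also $F_{\mathcal T}=1$, because the non-backtracking matrix of a forest is nilpotent. Hence
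$$F_G=F_{G_0}\det(I-\Theta M),\qquad H_G^{-1}=(I+M)(I-\Theta M)^{-1}(I+\Theta).\tag{3.3}$$

### 3.2 The matrix of edge probabilities

Let $\kappa\in L^2$. Choose a sequence of non-negative symmetric step kernels $\kappa'$ tending to $\kappa$ in $L^2$, and put $P'=(\kappa'(\tau_u,\tau_v)/n)_{u,v}$. By the law of large numbers, the frequencies of the steps converge and
$$\|P-P'\|_{HS}\le\|\kappa-\kappa'\|_2+o_{\mathbb P}(1).$$
This also holds for the DC-SBM with prescribed spins.

Every subsequence has a further subsequence along which these statements hold almost surely. In Sections 4.1, 5 and 8 we may therefore **condition on the types** and treat $P$ as deterministic.

**Lemma 3.1.** *Under this convention:*

*(a) $\|P\|_{HS}=O(1)$, and the ordered positive and negative eigenvalues of $P$ converge to those of $T$, both lists being padded with zeros.*

*(b) $\sum_u|P|_{uu}^2\to0$, where $|P|=(P^2)^{1/2}$.*

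*(c) $\lim_{\theta\to0}\limsup_n\max_{|Y|\le\theta n}\sum_{u\in Y}c_u=0$. In particular, $\max c_u\to0$ and $p_{\max}\to0$.*

*(d) For any fixed graph with minimum degree at least two and more edges than vertices, the expected number of its copies in $G_n$ tends to zero.*

### 3.3 An extension of Montel's theorem

We use two known results.

* **Dufresnoy–Green** [10, 12]. A holomorphic map $\mathbb C\to\mathbb{CP}^m$ omitting $2m+1$ hyperplanes in general position is constant.
* **Zalcman's lemma** [26, 1]. Suppose a sequence of holomorphic maps $f^n$ from a plane domain to $\mathbb{CP}^m$ is not normal. Then, along a subsequence, there are $z_n\to z_*$ in the domain and $r_n\to0$ such that $f^n(z_n+r_n\,\cdot)$ converges locally uniformly on $\mathbb C$ to a non-constant map.

**Lemma 3.2.** *Let $\Omega$ be a connected open subset of the unit disc containing $0$. Fix $k,m$ and a set $J$ of $2m+1$ positive integers. Let $f_0^n,\dots,f_m^n$ be rational functions such that, for each $j\in J$,*
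$$F_j^n(z)=\sum_{i=0}^mf_i^n(z)z^{ij}$$
*is a polynomial with $F_j^n(0)=1$ and at most $k$ zeros in $\Omega$. Suppose that, for all $j,j'\in J$, the order of vanishing of $F_j^n-F_{j'}^n$ at $0$ tends to infinity with $n$.*

*Then, along a subsequence, $f_i^n/f_0^n\to0$ for all $i\ge1$ at all but finitely many points of $\Omega$.*

## 4 Proof of Theorems 2.1 and 2.2

Define the centred Bethe Hessian $\underline H=H+zP$. For a real matrix $U$ with $n$ rows, put
$$g_u=(UU^{\mathsf T})_{uu},\qquad \eta(U)=\|g\|.$$
The following two propositions are proved in Sections 5 and 7.

**Proposition 4.1.** *Let $\kappa\in L^2$, $\rho>1$ and $r<\rho^{-1/2}$. W.h.p., $\underline H(z)$ is invertible for all $|z|\le r$. For any deterministic sequence of real matrices $U$,*
$$\sup_{|z|\le r}\big\|U^{\mathsf T}(\underline H(z)^{-1}-I)U\big\|=O_{\mathbb P}(\eta(U)).$$

**Proposition 4.2.** *Let $\kappa\in L^1$ be positively regular, with $1<\rho\le\infty$. Let $\Omega$ be a connected open subset of the unit disc that contains $0$ and a point $z\ne0$ with $\rho|z|^2>1$. Then the number of zeros of $F_{G_n}$ in $\Omega$ tends to infinity.*

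Both propositions also hold for the DC-SBM with prescribed spins; see Section 3.2 and Remark 6.4.

### 4.1 The outliers

Take $r=1/R$, $U=|P|^{1/2}$ and $J=\operatorname{sign}(P)$, so that $P=UJU$. By Lemma 3.1(b), $\eta(U)\to0$. The usual determinant reduction (see, e.g., [3]) and Proposition 4.1 give
$$\frac{\det H}{\det\underline H}=\det(I-zJU\underline H^{-1}U)=\det(I-zP-\mathcal E(z)),$$
where $\mathcal E$ is holomorphic and $\sup_{|z|\le r}\|\mathcal E(z)\|\to0$.

Remove from $\{|z|\le r\}$ small disjoint open discs around the reciprocals of the eigenvalues of $T$ that it contains. On the remaining set, $\|(I-zP)^{-1}\|=O(1)$, by Lemma 3.1(a) and the symmetry of $P$. So w.h.p. $I-zP-t\mathcal E(z)$ is invertible there for all $t\in[0,1]$.

By the argument principle, $\det H$ and $\det(I-zP)$ have equally many zeros in each small disc, and they have none elsewhere in $\{|z|\le r\}$. With (3.1), this proves Theorem 2.2(i).

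### 4.2 The circle

Let $O$ be a small disc centred on the circle $|z|=\rho^{-1/2}$. Choose $r<\rho^{-1/2}$ so that $\Omega=O\cup\{|z|<r\}$ is connected. By Proposition 4.2, the number of zeros of $F_{G_n}$ in $\Omega$ tends to infinity. By Section 4.1, w.h.p. only boundedly many lie in $\{|z|<r\}$. This proves Theorem 2.2(ii).

In the DC-SBM the type is $(\sigma,\phi)$, the kernel is positive, and $T$ has rank at most two, with eigenvalues $\mu_1>|\mu_2|$. Theorem 2.1(i) follows.

### 4.3 The case $\Phi^{(2)}=\infty$

If $\Phi^{(1)}<\infty$, apply Proposition 4.2 to an arbitrarily small disc around $0$.

If $\Phi^{(1)}=\infty$, comparison with truncated weights shows that $|E|/n\to\infty$. The squares of the $2n$ roots of $\det(\lambda^2I-\lambda A+D-I)$ sum to
$$\operatorname{tr}A^2-2\operatorname{tr}(D-I)=2n-2|E|.$$
By (3.1), the non-real roots are eigenvalues of $B$ with the same multiplicities. Such a root, with unit null vector $\xi$, solves the real quadratic $\lambda^2-\lambda\,\xi^*A\xi+\xi^*(D-I)\xi=0$. Hence $|\lambda|^2=\xi^*(D-I)\xi\le n$. It follows that
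$$2|E|-2n\le\sum_{\lambda\notin\mathbb R}|\lambda|^2\le kn+2n|\lambda_k|^2.$$
This proves Theorem 2.1(ii). ∎

## 5 Norms of path matrices: Proof of Proposition 4.1

### 5.1 A weighted norm

Fix $s$ with $r^2<s<1/\rho$. Throughout this section, $h$ is a deterministic vector with
$$h\ge n^{-1/2}\mathbf 1,\qquad \|h\|=O(1),\qquad Ph\le h/s.\tag{5.1}$$
For example, $h=\sum_{j\ge0}s^jP^j(n^{-1/2}\mathbf 1+g/\eta)$ satisfies (5.1) and also $g\le\eta h$, where $\eta=\eta(U)>0$.

Let $\mathcal I$ consist of all vertices and all ordered pairs of distinct vertices. We always equip $\mathbb C^{\mathcal I}$ with the norm
$$\|x\|_h^2=\sum_uh_u\Big(|x_u|^2+\sum_v|x_{uv}|^2\Big),$$
also when taking operator or Hilbert–Schmidt norms. Note that $\|x\|\le n^{1/4}\|x\|_h$.

For $\xi\in\mathbb C^n$ and $y$ as in (3.2), put
$$\hat\xi=(\xi,y)\in\mathbb C^{\mathcal I},\qquad \underline y_{uv}=y_{uv}-zp_{uv}\xi_v.$$
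By (5.1),
$$\|\hat\xi-(\xi,\underline y)\|_h^2\le\sum_{u,v}h_up_{uv}^2|\xi_v|^2\le s^{-1}p_{\max}\|\hat\xi\|_h^2.\tag{5.2}$$

### 5.2 Expansion up to the first self-intersection

Walks in this subsection live on the complete graph. A walk *starts with* $i\in\mathcal I$ if $i$ is its first vertex or its first oriented edge. Define
$$S_{iv}=\sum_\gamma z^{|\gamma|}X_\gamma,$$
where the sum runs over paths that start with $i$ and end at $v$. Paths of length zero are included.

A *lasso* consists of a path $\alpha$ of length $j\ge0$ ending at a vertex $w$, followed by a loop $C=(w,v_1,\dots,v_{l-1},w)$ of length $l\ge2$. The $v_i$ are distinct and lie outside $\alpha$. With $v=v_{l-1}$, define a linear form on $\mathbb C^{\mathcal I}$ by
$$f_C(x)=\begin{cases}X_{wv_1}\cdots X_{v_{l-2}v}\,\big(X_{wv}x_w-A_{wv}x_{wv}\big),&l\ge3,\\[2pt] p_{wv}\big(A_{wv}x_{wv}-(A_{wv}+X_{wv})x_w\big),&l=2.\end{cases}$$
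Put $(Kx)_i=\sum z^{j+l}X_\alpha f_C(x)$, where the sum runs over lassos that start with $i$.

**Lemma 5.1.** *For every $\xi$, we have $(\xi,\underline y)=S\underline H\xi+K\hat\xi$.*

Write $S_V$ and $K_V$ for the rows indexed by vertices. Let $\Pi_L$ be the coordinate projection onto the vertices and oriented edges of the cycles of $G_n$ of length at most $L$.

**Lemma 5.2.** *The following bounds hold for the supremum of each norm over $|z|\le r$.*

*(a) $\|SU\|=O_{\mathbb P}(\langle g,h\rangle^{1/2})$ and $\|U^{\mathsf T}(S_V-I)U\|=O_{\mathbb P}(\eta)$.*

*(b) $\|K\|=O_{\mathbb P}(1)$. If $g\le\eta h$, then $\|U^{\mathsf T}K_V\|=O_{\mathbb P}(\sqrt\eta)$.*

*(c) $\lim_{L\to\infty}\limsup_n\mathbb E\sup_{|z|\le r}\|K(I-\Pi_L)\|=0$.*

So only short cycles contribute to the remainder. The next lemma shows that an approximate null vector of $H$ cannot concentrate on them. It is in the spirit of [8].

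**Lemma 5.3.** *For every $L$ and $\varepsilon>0$ there is $C$ such that, for large $n$, with probability at least $1-\varepsilon$,*
$$\|\Pi_L\hat\xi\|_h\le\varepsilon\|\hat\xi\|_h+Cn^{-1/4}\|H\xi\|_\infty\qquad\text{for all }\xi\text{ and all }|z|\le r.$$

### 5.3 Proof of Proposition 4.1

We have $\|K\hat\xi\|_h\le\|K(I-\Pi_L)\|\,\|\hat\xi\|_h+\|K\|\,\|\Pi_L\hat\xi\|_h$. Combine this with (5.2) and the three lemmas. For every $\varepsilon>0$ there is then a constant $C$ such that, for large $n$, with probability at least $1-\varepsilon$,
$$\|\hat\xi-S\underline H\xi\|_h\le\varepsilon\|\hat\xi\|_h+Cn^{-1/4}\|H\xi\|_\infty\tag{5.3}$$
for all $\xi$ and all $|z|\le r$.

Now $H\xi=\underline H\xi-zP\xi$, and
$$n^{-1/4}\|P\xi\|_\infty\le\max_u\sqrt{c_u}\,\|\hat\xi\|_h=o(1)\|\hat\xi\|_h.$$
For $\varepsilon\le1/4$ and large $n$, (5.3) therefore implies
$$\|\hat\xi\|_h\le2\|S\underline H\xi\|_h+2Cn^{-1/4}\|\underline H\xi\|_\infty.\tag{5.4}$$
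In particular, $\underline H$ is invertible.

Choose $h$ with $g\le\eta h$, so that $\langle g,h\rangle=O(\eta)$. Let $\xi=\underline H^{-1}U\beta$ with $\|\beta\|=1$. For each $u$,
$$n^{-1/2}|(U\beta)_u|^2\le h_ug_u\le\langle g,h\rangle.$$
So (5.4) and Lemma 5.2(a) give $\|\hat\xi\|_h=O_{\mathbb P}(\sqrt\eta)$, uniformly in $\beta$ and $z$. By Lemma 5.1,
$$U^{\mathsf T}(\underline H^{-1}-I)U\beta=U^{\mathsf T}(S_V-I)U\beta+U^{\mathsf T}K_V\hat\xi.$$
Both terms are $O_{\mathbb P}(\eta)$ by Lemma 5.2. ∎

## 6 Coupling of local neighbourhoods

In Sections 6 and 7 the types are random, and $\kappa$ is as in Proposition 4.2. Put $d(\tau)=\int\kappa(\tau,\tau')\,d\pi(\tau')$. Two sequences of random graphs are called *close* if the total variation distance between the laws of their isomorphism classes tends to zero.

Consider the branching process whose root has type of law $\pi$, and in which the children of a particle of type $\tau$ form a Poisson process of intensity $\kappa(\tau,\cdot)\,d\pi$. Fix $t\ge1$. Let $\mathcal T$ be the tree formed by generations $0,\dots,t-1$. Let $q$ be its size and $Z$ its generation $t-1$.

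**Lemma 6.1.** *Given $\mathcal T$, let $G'$ be a copy of $G_{n-q}$. Join each $u\in Z$ to each $w\in G'$ independently with probability $\min(1,\kappa(\tau_u,\tau_w)/n)$. The resulting rooted graph is close to $G_n$ rooted at a uniform vertex.*

In particular, balls of fixed radius around finitely many uniform vertices have tight sizes and are w.h.p. disjoint trees.

**Lemma 6.2.** *(a) The graph $G_n$ with an added isolated vertex is close to $G_{n+1}$.*

*(b) Let $j\ge2$ satisfy $\kappa^{(j)}>0$ a.e. Join two uniform vertices of $G_n$ by a path of length $j$ through $j-1$ new vertices. The result is close to $G_{n+j-1}$.*

**Lemma 6.3.** *Let $1<\rho_1<\rho$ and $\Lambda(\tau)=\sum_{u\in Z}\kappa(\tau_u,\tau)$. There is $c_0>0$ such that, for every $\theta>0$ and all large $t$,*
$$\mathbb P\big(\pi\{\Lambda<\rho_1^t\}\le\theta\big)\ge c_0.$$

We also use the giant component theorem [5, Theorem 1.2 and Sections 1.2–1.3]. Since $\rho>1$, there is $c_1>0$ such that w.h.p. $G_n$ has a component with at least $c_1n$ vertices.

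**Remark 6.4 (prescribed spins).** In this version of the DC-SBM, label the vertices at random. Any fixed number of spins then has density $1+o(1)$ with respect to i.i.d. spins. Given those spins, the other vertices form the same model with reduced community sizes.

Lemmas 6.1 and 6.2 therefore hold with the same proofs, once "$G_{n+i}$" is read as a model whose two community sizes are shifted by fixed integers. In Lemma 6.2(a) the new vertex may be given either spin. In Lemma 6.2(b) all new vertices are given spin $+$. Section 7 applies without change.

## 7 Proof of Proposition 4.2

Call a graph $G$ *good* if $F_G$ has at most $k$ zeros in $\Omega$. Suppose, for a contradiction, that $\mathbb P(G_n\text{ is good})\ge\delta>0$ along a subsequence, to which we restrict. Isolated vertices do not change $F_G$. So Lemma 6.2(a) gives
$$\mathbb P(G_{n+i}\text{ is good})\ge\delta-o(1)\qquad\text{for each fixed }i\in\mathbb Z.\tag{7.1}$$

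The set $\Omega$ contains an arc of a circle $|z|=r$ with $\rho r^2>1$. Let $z$ be uniform on this arc and independent of everything else. Almost surely $z$ is transcendental. Then $M_G(z)$ is defined for every graph $G$, and $M_G(z)_{uv}\ne0$ whenever $u\ne v$ lie in one component.

### 7.1 Few zeros force a small Green function

Call $(G,z)$ *$\varepsilon$-tame* if both of the following hold:

* $|M_G(z)_{uv}|\le\varepsilon$ for all but a fraction $\varepsilon$ of the pairs $(u,v)$;
* $|M_G(z)_{uu}|\le\varepsilon$ for all but a fraction $\varepsilon$ of the vertices $u$.

**Lemma 7.1.** *For all fixed $q$ and $\varepsilon\in(0,1)$, the pair $(G_{n-q},z)$ is $\varepsilon$-tame with probability at least $\delta/2-o(1)$.*

*Proof.* Choose $N$ with $(1-\varepsilon^2)^N<\delta/4$, and put $m=3^N-1$. Pick independent uniform vertices $u_i,v_i$ of $G=G_{n-q}$, for $0\le i<N$. Let $G^j$ be obtained by joining each pair $u_i,v_i$ by a new path of length $j3^i$. Write $M=M_G$.

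The new vertices are isolated in $G$, so the determinant in (3.3) reduces to the $2N$ endpoints. There $\Theta$ has diagonal blocks $\begin{pmatrix}0&t_i\\t_i&0\end{pmatrix}$, with $t_i=z^{j3^i}$. The determinant has degree at most two in each $t_i$. Setting the other variables to zero leaves
$$1-2M_{u_iv_i}t_i+\big(M_{u_iv_i}^2-M_{u_iu_i}M_{v_iv_i}\big)t_i^2.$$
Ternary expansions are unique. Hence $F_{G^j}=\sum_{e=0}^mf_e(z)z^{ej}$, where the rational functions $f_e$ do not depend on $j$ and satisfy
$$f_{3^i}/f_0=-2M_{u_iv_i},\qquad f_{2\cdot3^i}/f_0=M_{u_iv_i}^2-M_{u_iu_i}M_{v_iv_i}.\tag{7.2}$$

Fix a set of $\lceil8m/\delta\rceil$ integers $j$ to which Lemma 6.2(b) applies. By that lemma, used $N$ times, and by (7.1), each $G^j$ is good with probability at least $\delta-o(1)$. So with probability at least $3\delta/4-o(1)$, at least $2m+1$ of them are good.

By Lemma 6.1 there is also $L_n\to\infty$ such that w.h.p. all entries of $M$ between the endpoints vanish to order $L_n$ at $0$. The same then holds for each $F_{G^j}-F_G$.

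Conditionally on any outcome in both of these events, the probability over $z$ that
$$|M_{u_iv_i}|\le\varepsilon\quad\text{and}\quad|M_{u_iu_i}M_{v_iv_i}|\le\varepsilon^2\qquad\text{for all }i\tag{7.3}$$
tends to one, uniformly in the outcome. Otherwise we could extract a sequence of offending outcomes that share a set of $2m+1$ good indices. By (7.2) and dominated convergence, this would contradict Lemma 3.2.

Thus (7.3) has probability at least $3\delta/4-o(1)$. If $(G,z)$ is not tame, each pair independently violates (7.3) with probability at least $\varepsilon^2$. The choice of $N$ completes the proof. ∎

### 7.2 A small Green function is unstable

Let $o,u_1,\dots,u_N,v$ be independent uniform vertices of $G_n$, and let $M=M_{G_n}(z)$. By symmetry,
$$\mathbb P\big(|M_{ov}|>\max_i|M_{u_iv}|\big)\le\frac1{N+1}.\tag{7.4}$$
We bound this probability from below by a constant that does not depend on $N$.

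Put $c_*=c_0c_1\delta/96$, where $c_0$ comes from Lemma 6.3 for a fixed $\rho_1\in(r^{-2},\rho)$. Choose $N>2/c_*$ and put $\theta=\min(c_1/3,1/(8N))$. Then choose $t$ so large that Lemma 6.3 applies and $r^{2t}\theta\rho_1^t\ge36$.

Build $(G_n,o)$ as in Lemma 6.1. Up to an error $o(1)$, the vertices $u_i$ and $v$ are uniform in $G'$. Put $M'=M_{G'}(z)$ and $x_w=M'_{wv}$. Let $Y$ consist of the $\lceil2\theta n\rceil$ vertices with the largest $|x_w|$, and let $x_*=\min_{w\in Y}|x_w|$.

Let $W$ be the set of vertices of $G'$ joined to $Z$. Given $\mathcal T$, $G'$ and the types, the events $\{w\in W\}$ are independent, with probabilities $\alpha_w\le\Lambda(\tau_w)/n$. Since $\Lambda$ is almost surely integrable, $\max\alpha_w\to0$. So w.h.p. we may generate $W$ in two stages. First form $W^*$ by including each $w$ with probability $2\alpha_w$. Then keep each element with probability $1/2$. Put $\Gamma^2=\sum_{w\in W^*}|x_w|^2$.

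Consider the following events in turn. Each probability is conditional on the preceding events and holds up to $o(1)$.

1. The event of Lemma 6.3 has probability at least $c_0$.
2. The pair $(G',z)$ is $\varepsilon$-tame with probability at least $\delta/2$, by Lemma 7.1. Here $\varepsilon>0$ is a constant chosen below.
3. With probability at least $c_1$, the vertex $v$ lies in a giant component of $G'$. Then $x_*>0$.
4. With probability at least $1/2$, no $u_i$ lies in $Y$. Then $|x_{u_i}|\le x_*$ for all $i$.
5. With probability at least $1/2$, we have $|W^*\cap Y|\ge\theta\rho_1^t$. Then $x_*\le r^t\Gamma/6$.
6. With probability at least $1/12$, we have $|\sum_{w\in W}x_w|\ge\Gamma/3$.

For event 5, at least $(\theta-o(1))n$ vertices of $Y$ satisfy $\Lambda(\tau_w)\ge\rho_1^t$. So $|W^*\cap Y|$ has mean at least $(2-o(1))\theta\rho_1^t$ and variance at most its mean. Chebyshev's inequality applies.

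For event 6, condition on $W^*$. The modulus of $\Sigma=\sum_Wx_w$ has the law of the modulus of a Rademacher sum with coefficients $\frac12\sum_{W^*}x_w$ and $(x_w/2)_{w\in W^*}$. Hence $\mathbb E|\Sigma|^2\ge\Gamma^2/4$ and $\mathbb E|\Sigma|^4\le3(\mathbb E|\Sigma|^2)^2$. The Paley–Zygmund inequality gives the claim.

All six events thus hold with probability at least $c_*-o(1)$, whatever the value of $\varepsilon$.

Choose $R$ so that, outside an event of probability $c_*/4+o(1)$, we have $|W|\le R$ and $\Lambda(\tau_w)\le R$ for all $w\in W$. W.h.p., $W$ avoids $v$ and the $u_i$, and each $w\in W$ has exactly one neighbour in $Z$. On the tame event, a union bound shows that, outside a further event of probability $(R^2+R+NR)\varepsilon$,
$$|M'_{uw}|\le\varepsilon\qquad\text{for all }u\in W\cup\{u_1,\dots,u_N\},\ w\in W.\tag{7.5}$$

Apply (3.3) to $G'$ and the tree formed by $\mathcal T$ and its edges to $W$. Extend $M'$ and $x$ by zero on $\mathcal T$. Column $v$ of $\Theta$ vanishes, so column $v$ of $M$ equals $\chi+\Theta\chi$, where $\chi=x+M'\Theta\chi$. As $\chi$ vanishes on $\mathcal T$,
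$$M_{ov}=z^t\sum_{w\in W}\chi_w,\qquad M_{u_iv}=\chi_{u_i}.$$
For $u$ as in (7.5), we have $|\chi_u-x_u|\le\varepsilon R^2\max_W|\chi_w|$. If $\varepsilon R^2\le1/2$, this gives $\max_W|\chi_w|\le2\Gamma$. Therefore
$$|M_{ov}|\ge r^t\Gamma\big(\tfrac13-2\varepsilon R^3\big),\qquad |M_{u_iv}|\le\Gamma\big(\tfrac16r^t+2\varepsilon R^2\big).$$

Here $\Gamma>0$, and $t,R,N$ were chosen independently of $\varepsilon$. For small $\varepsilon$, the event in (7.4) therefore has probability at least $c_*/2-o(1)$. This contradicts $N>2/c_*$. ∎

## 8 Detection: Proof of Theorem 2.3

As in Section 3.2, condition on the types. We may assume that the empirical moments used below converge and that $\max\phi_u^2/n\to0$. Then, for large $n$,
$$P=\sum_{i=1}^2\frac{\mu_i\psi_i\psi_i^{\mathsf T}}{n\Phi^{(2)}}-\Delta,\qquad\Delta=\operatorname{diag}(a\phi_u^2/n).$$
Put $z=1/\lambda_k$, so that $H\xi=0$. Fix $r$ with $|\mu_k|^{-1}<r<\rho^{-1/2}$.

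### 8.1 Deterministic projections

Let $f$ be a deterministic real vector with bounded entries. Let $U$ have the columns $\psi_1/\sqrt n$, $\psi_2/\sqrt n$, $f/\sqrt n$, followed by those of $\Delta^{1/2}$. Then $\|U\|=O(1)$ and $\eta(U)\to0$. Moreover $P=UJU^{\mathsf T}$, with
$$J=\operatorname{diag}(\mu_1/\Phi^{(2)},\,\mu_2/\Phi^{(2)},\,0,\,-1,\dots,-1).$$

Put $w=U^{\mathsf T}\xi$. Since $\xi=z\underline H^{-1}UJw$, we have $w\ne0$, and Proposition 4.1 gives
$$w=zU^{\mathsf T}UJw+o_{\mathbb P}(\|w\|).$$
The blocks of $U^{\mathsf T}U$ that involve $\Delta^{1/2}$ have norm $o(1)$. Also $\langle\psi_i,\psi_j\rangle/n\to\Phi^{(2)}1_{i=j}$ and $\mu_1\ne\mu_2$. Hence the $\Delta$-block of $w$, and its $\psi_i$-coordinate for $i\ne k$, are $o_{\mathbb P}(\|w\|)$. Its $f$-coordinate is $w_k\langle f,\psi_k\rangle/(n\Phi^{(2)})+o_{\mathbb P}(\|w\|)$.

So $|w_k|$ is comparable to $\|w\|$, and we may normalise $\langle\psi_k,\xi\rangle=n\Phi^{(2)}$. Then
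$$\langle f,\xi\rangle=\langle f,\psi_k\rangle+o_{\mathbb P}(n),\qquad \underline H\xi=\psi_k+U\beta\ \text{ with }\ \|\beta\|=o_{\mathbb P}(\sqrt n).\tag{8.1}$$
It remains to find the limit of $\|\xi\|^2/n$.

### 8.2 The case $\Phi^{(3)}<\infty$

Take $f=0$ and $h=n^{-1/2}\sum_js^jP^j\mathbf 1$. Then
$$h_u\le n^{-1/2}+s\sqrt{c_u}\,\|h\|\le C(1+\phi_u)/\sqrt n,\qquad g_u\le C\phi_u^2/n.$$
So $\langle g,h\rangle=O(n^{-1/2})$, and Lemma 5.2(a) gives $\|SU\|=O_{\mathbb P}(n^{-1/4})$. As $H\xi=0$, (5.3) and (8.1) yield $\|\hat\xi-S\psi_k\|_h=o_{\mathbb P}(n^{1/4})$. Therefore
$$\Big\|\xi-\sum_{j\ge0}z^j\zeta_j\Big\|=o_{\mathbb P}(\sqrt n),\qquad \zeta_j(u)=\sum_\gamma X_\gamma\psi_k(\gamma_j),\tag{8.2}$$
where $\gamma$ runs over the paths of length $j$ from $u$.

By orthogonality, $\mathbb E\langle\zeta_i,\zeta_j\rangle=0$ for $i\ne j$, and $\mathbb E\|\zeta_j\|^2\le\langle P^j\mathbf 1,\phi^2\rangle\le Cns^{-j}$. We claim that, for $(i,j)\ne(0,0)$,
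$$n^{-1}\langle\zeta_i,\zeta_j\rangle\to1_{i=j}\,\rho^j\,\Phi^{(1)}\Phi^{(3)}/\Phi^{(2)}.$$

First keep only the paths whose weights are all at most $L$. The expectations then converge to the truncated version of this formula. The variance of $\langle\zeta_i,\zeta_j\rangle$ is $O(n)$: a covariance term vanishes unless its four paths form a connected graph, and each connected shape contributes $O(n)$. By orthogonality and $\Phi^{(3)}<\infty$, the omitted part of $\zeta_j$ has expected squared norm at most $(\varepsilon_L+o(1))n$, where $\varepsilon_L\to0$. This proves the claim.

Summing the series in (8.2), whose tails are uniformly small, gives
$$\frac{\|\xi\|^2}n\to\Phi^{(2)}+\frac{\Phi^{(1)}\Phi^{(3)}}{\Phi^{(2)}}\,\frac\rho{\mu_k^2-\rho}.$$
This is the asserted correlation.

Now let $k=2$ and rescale so that $\|\xi\|^2=n$. By (8.1) with $f=\sigma$, we have $\langle\sigma,\xi\rangle/n\to c>0$, up to the sign of $\xi$. The expected label of $u$ is $\xi_u'/L$, where $\xi_u'$ is $\xi_u$ clipped to $[-L,L]$. Since $\sum_u|\xi_u-\xi'_u|\le n/L$, the empirical correlation between labels and spins is at least $(c-1/L)/L-o_{\mathbb P}(1)$. This is positive for $L>1/c$.

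### 8.3 The case $\Phi^{(3)}=\infty$

Let $f_u=\psi_k(u)1_{\phi_u\le L}$, $m_L=\mathbb E[\phi_1^3;\phi_1\le L]$ and $\bar D=\operatorname{diag}(P\mathbf 1)$. Testing $H\xi=0$ against $f$ gives
$$z^2\langle\bar Df,\xi\rangle=\big\langle zXf-z^2(D-\bar D)f+zPf-(1-z^2)f,\ \xi\big\rangle.$$
By (8.1), applied to $\bar Df$, the left side is $(cm_L+o_{\mathbb P}(1))n$, where $c=\frac{a+b}2\Phi^{(1)}\mu_k^{-2}$.

Both $\mathbb E\|Xf\|^2$ and $\mathbb E\|(D-\bar D)f\|^2$ are at most $\langle f,\bar Df\rangle$. So for large $n$ the first vector on the right has norm bounded by a variable of second moment at most $Cn(1+m_L)$, with $C$ independent of $L$. Since $m_L\to\infty$, the Cauchy–Schwarz and Markov inequalities give $\|\xi\|^2/n\to\infty$. ∎

## Appendix A. Proofs of Section 3

**Proof of Lemma 3.1.** (a) The non-zero eigenvalues of $P'$ converge to those of the operator with kernel $\kappa'$. Apply Weyl's inequality to both approximations and let $\kappa'\to\kappa$.

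(b) Let $(\alpha_i,v_i)$ and $(\beta_j,w_j)$ be orthonormal eigensystems of $P$ and $P'$. Then
$$\big\||P|-|P'|\big\|_{HS}^2=\sum_{i,j}(|\alpha_i|-|\beta_j|)^2\langle v_i,w_j\rangle^2\le\|P-P'\|_{HS}^2.$$
It thus suffices to treat $P'$. This matrix has bounded rank, so $\operatorname{tr}|P'|=O(1)$. Moreover $|P'|_{uu}\le(P'^2)_{uu}^{1/2}=O(n^{-1/2})$.

(c) For $|Y|\le\theta n$, we have $(\sum_{u\in Y}c_u)^{1/2}\le\|P-P'\|_{HS}+\sqrt\theta\,\|\kappa'\|_\infty$.

(d) For a graph of minimum degree at least two and matrices $Q^e$ attached to its edges,
$$\sum_{(i_v)}\ \prod_{e=uv}|Q^e_{i_ui_v}|\le\prod_e\|Q^e\|_{HS}.$$
This case of Finner's inequality [11] follows by summing out one index at a time, using $\sum_i\prod_{j=1}^m|f_j(i)|\le\prod_j\|f_j\|$ for $m\ge2$. Replacing $P$ by $P'$ one edge at a time therefore changes the homomorphism sum by $O(\|P-P'\|_{HS})$. For $P'$ that sum is $O(1/n)$. ∎

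**Proof of Lemma 3.2.** For $0<|z|<1$, the numbers $z^j$ are distinct. By Vandermonde's formula, the $f_i^n$ are holomorphic there, and the hyperplanes $\{x:\sum_ix_iz^{ij}=0\}$, $j\in J$, are in general position.

Pass to a subsequence along which the zeros of the $F_j^n$ in $\Omega$ converge. Remove their limits and $0$ from $\Omega$ to obtain a connected open set $\Omega'$. On each compact subset of $\Omega'$, all the $F_j^n$ are eventually zero-free.

We claim that the maps $[f_0^n:\dots:f_m^n]$ form a normal family on $\Omega'$. Otherwise Zalcman's lemma gives a non-constant entire curve, obtained by rescaling near some $z_*\in\Omega'$. By Hurwitz's theorem, each of the $2m+1$ hyperplanes at $z_*$ either contains this curve or misses it. Suppose $i$ of them contain it. Then it lies in a copy of $\mathbb{CP}^{m-i}$ and omits there $2m+1-i\ge2(m-i)+1$ hyperplanes in general position. This contradicts the Dufresnoy–Green theorem.

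Pass to a convergent subsequence. At a given point, the limit avoids the hyperplane of some index $l\in J$. By Hurwitz's theorem it does so throughout $\Omega'$. Hence all the ratios $f_i^n/F_l^n$ converge locally uniformly on $\Omega'$.

Let $Q_n$ be the monic polynomial whose roots are the zeros of $F_l^n$ that tend to $0$. It converges to a power of $z$. On a fixed small closed disc around $0$, the function $Q_n\cdot(F_j^n/F_l^n-1)$ is holomorphic. It is uniformly bounded on the boundary, and its order of vanishing at $0$ tends to infinity. By the Schwarz lemma it tends to zero inside.

Thus $F_j^n/F_l^n\to1$ on a punctured disc, and so on all of $\Omega'$. Inverting the Vandermonde system gives $(f_0^n,\dots,f_m^n)/F_l^n\to(1,0,\dots,0)$ on $\Omega'$. ∎

## Appendix B. Proofs of Section 5

**Proof of Lemma 5.1.** By (3.2),
$$\xi_u=(\underline H\xi)_u+\sum_v\underline y_{uv},\qquad \underline y_{uv}=zX_{uv}\xi_v-zy_{vu}.\tag{B.1}$$
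Since $X_{uv}y_{vu}=(1-p_{uv})y_{vu}$ and $y_{vu}=zA_{uv}\xi_u-zy_{uv}$,
$$zX_{uv}\underline y_{vu}-zy_{vu}=-zp_{uv}y_{vu}-z^2p_{uv}X_{uv}\xi_u=z^2f_{(u,v,u)}(\hat\xi).$$
Inserting the first identity of (B.1) into the second therefore gives
$$\underline y_{uv}=zX_{uv}\Big((\underline H\xi)_v+\sum_{w\ne u}\underline y_{vw}\Big)+z^2f_{(u,v,u)}(\hat\xi).$$

Apply this formula again to $\underline y_{vw}$ whenever $w$ has not yet been visited. If $w$ has been visited, stop and write $\underline y_{vw}=z(X_{wv}\xi_w-A_{wv}y_{wv})$. This closes a loop of length at least three. The procedure ends within $n$ steps and gives the rows indexed by pairs. The rows indexed by vertices follow from (B.1). ∎

**Proof of Lemma 5.2.** Write $S=\sum_jz^jS^{(j)}$ and $K=\sum_{j,l}z^{j+l}K^{(j,l)}$. We bound the second moments of the Hilbert–Schmidt norms of these coefficients. Since $r^2<s$, the triangle inequality then gives bounds that are uniform in $z$. We use throughout that the monomials $X_E$, for distinct edge sets $E$, are orthogonal.

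(a) A path is determined by its edge set and its first vertex, and it starts with at most two indices. Hence
$$\mathbb E\|S^{(j)}U\|_{HS}^2\le2\langle h,P^jg\rangle\le2s^{-j}\langle h,g\rangle.$$
An edge set comes from at most two paths, so for $j\ge1$,
$$\mathbb E\|U^{\mathsf T}S_V^{(j)}U\|_{HS}^2\le2\langle g,P^jg\rangle\le2s^{-j}\eta^2.$$

(b) Fix $j$, $l$ and $w$. For each path $\alpha$ of length $j$ ending at $w$, let $\theta_\alpha$ be a deterministic vector. Let $Y_\alpha$ be a linear combination of monomials $X_E$, where each $E$ is contained in a loop that forms a lasso with $\alpha$. Then
$$\mathbb E\Big\|\sum_\alpha\theta_\alpha X_\alpha Y_\alpha\Big\|^2\le3\sum_\alpha\|\theta_\alpha\|^2\,p_\alpha\,\mathbb EY_\alpha^2.\tag{B.2}$$
Indeed, in the graph of any monomial that occurs, $w$ has degree at most three and every other vertex has degree at most two. So the monomial arises from at most three paths $\alpha$. Apply Cauchy–Schwarz to its coefficient, and use the independence of $X_\alpha$ and $Y_\alpha$.

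Let $(\delta_i)_{i\in\mathcal I}$ be the coordinate vectors. Only $i=w$ and $i=(w,v)$ can give $f_C(\delta_i)\ne0$, and all these coordinates have weight $h_w$. For every set $\mathcal F$ of loops of length $l$ at $w$,
$$\sum_i\mathbb E\Big(\sum_{C\in\mathcal F}f_C(\delta_i)\Big)^2\le\sum_{C\in\mathcal F}m_C,\tag{B.3}$$
with the following values of $m_C$.

* For $l\ge3$, take $m_C=3p_C$. Each monomial occurs at most twice for $i=w$. For $i=(w,v)$, the independent factor $A_{wv}$ multiplies a sum of distinct monomials.
* For $C=(w,v,w)$, take $m_C=(5p_{\max}+c_w)p_{wv}^2$. This follows from $A_{wv}+X_{wv}=2X_{wv}+p_{wv}$.

Let $m_l(w)$ be the sum of $m_C$ over all loops of length $l$ at $w$, and put $m_l=\sum_wm_l(w)$. The rows indexed by vertices partition the lassos, and so do the rows indexed by pairs. Thus (B.2) and (B.3) give
$$\mathbb E\|K^{(j,l)}\|_{HS}^2\le6\sum_w\frac{(P^jh)_w}{h_w}\,m_l(w)\le6s^{-j}m_l.\tag{B.4}$$
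Now take for $\theta_\alpha$ the row of $U$ at the first vertex of $\alpha$. If $g\le\eta h$, we get
$$\mathbb E\|U^{\mathsf T}K_V^{(j,l)}\|_{HS}^2\le3\sum_w\frac{(P^jg)_w}{h_w}\,m_l(w)\le3\eta s^{-j}m_l.$$
Finally, $m_2\to0$ by Lemma 3.1, and $m_l\le3\operatorname{tr}P^l\le Cs^{-l}$ for $l\ge3$. This proves (b).

(c) By (B.4), the terms with $l=2$ contribute $o(1)$ to the expected norm, and those with $l>L$ contribute $O((r^2/s)^{L/2})$. For $3\le l\le L$, let $f_C'$ be $f_C$ with every $X$ replaced by $A$. Then $f'_C\circ(I-\Pi_L)=0$. It suffices to show that the operator built from $f_C-f_C'$ is negligible.

Let $E_1,E_2,\dots$ be distinct edge sets of a common size at most $l$. Since $\mathbb E[A_{E_i}X_{E_{i'}}]=1_{i=i'}\mathbb EX_{E_i}^2$,
$$\mathbb E\Big(\sum_i(A_{E_i}-X_{E_i})\Big)^2\le\sum_{i\ne i'}\mathbb E[A_{E_i}A_{E_{i'}}]+l\,p_{\max}\sum_ip_{E_i}.$$
For the coordinate $w$, split $\mathcal F$ into two families with distinct edge sets. For the coordinate $(w,v)$, factor out $A_{wv}$. This shows that (B.3) holds for $f_C-f'_C$ with
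$$m_C=3\Big(l\,p_{\max}\,p_C+\sum_{C'}\mathbb E[A_CA_{C'}]\Big),$$
where $C'$ runs over the loops of length $l$ at $w$ whose edge set differs from that of $C$.

The union of $C$ and $C'$ is a graph of the kind in Lemma 3.1(d). So now $m_l\to0$, and (B.4) completes the proof. ∎

**Proof of Lemma 5.3.** Call a cycle *short* if its length is at most $L$. The expected number of short cycles through $w$ is at most $\sum_{3\le l\le L}(P^l)_{ww}\le C_Lc_w$. By (5.1), only $O(n/R^2)$ vertices have $h_w>Rn^{-1/2}$. By Lemma 3.1(c), we can therefore choose $R$ such that, with probability at least $1-\varepsilon/3$, there are at most $R$ short cycles and all their vertices satisfy $h_w\le Rn^{-1/2}$.

Let $N_t$ count the pairs formed by a short cycle with this last property and a path of $G_n$, of length between $0$ and $t$, that starts on the cycle and is otherwise disjoint from it. Since $P^j\mathbf 1\le\sqrt n\,s^{-j}h$, we have $\mathbb EN_t\le C's^{-t}$, with $C'$ independent of $t$. Thus $N_t\le3C's^{-t}/\varepsilon$ with probability at least $1-\varepsilon/3$.

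For fixed $t$, Lemma 3.1(d) shows that w.h.p. the $(t+1)$-neighbourhood of each short cycle contains no other cycle. Let $e$ be an oriented edge of a short cycle. A non-backtracking walk of at most $t$ steps from $e$ follows the cycle and then possibly leaves it for good. Hence, for $j\le t$, row $e$ of $B^j$ has entries in $\{0,1\}$, and at most $N_t$ of them are non-zero.

On $\vec E$, put $x_{uv}=\xi_v-y_{vu}$ and $x^0_{uv}=(H\xi)_v$. By (3.2), $y=zx$ and $x=x^0+By$. Therefore
$$x=\sum_{j<t}z^jB^jx^0+z^{t-1}B^ty,$$
and so
$$|x_e|\le tN_t\|H\xi\|_\infty+r^{t-1}N_t^{1/2}n^{1/4}\|\hat\xi\|_h.$$

The projection $\Pi_L$ keeps at most $3LR$ coordinates, each of weight at most $Rn^{-1/2}$. Each of them equals $zx_{uv}$ or $x_{uv}+zx_{vu}$ for an edge $uv$ of a short cycle. Consequently,
$$\|\Pi_L\hat\xi\|_h\le2R\sqrt{3L}\,\Big(tN_t\,n^{-1/4}\|H\xi\|_\infty+r^{t-1}N_t^{1/2}\|\hat\xi\|_h\Big).$$
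Since $r^2<s$, a large fixed $t$ makes the coefficient of $\|\hat\xi\|_h$ at most $\varepsilon$. ∎

## Appendix C. Proofs of Section 6

For almost every $\tau$, the law of large numbers gives
$$\prod_{w\le n}\big(1-\min(1,\kappa(\tau,\tau_w)/n)\big)\to e^{-d(\tau)}.\tag{C.1}$$

**Proof of Lemma 6.1.** Fix a rooted tree of depth at most $t-1$, with $q$ vertices and automorphism group $\mathrm{Aut}$. Consider the event that the induced ball of radius $t-1$ has this shape, and label the ball by a uniformly chosen isomorphism.

In the branching construction, the joint density of this event and the $n$ types is
$$\frac1{|\mathrm{Aut}|}\prod_{uv\in\mathcal T}\kappa(\tau_u,\tau_v)\prod_{u\in\mathcal T\setminus Z}e^{-d(\tau_u)}.$$
In $G_n$ it is
$$\frac{(n-1)\cdots(n-q+1)}{|\mathrm{Aut}|}\prod_{uv\in\mathcal T}p_{uv}\ \prod(1-p_{uw}).$$
The last product runs over the non-edges within $\mathcal T$ and over the pairs with $u\in\mathcal T\setminus Z$ and $w\notin\mathcal T$.

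By (C.1), the second density converges in probability to the first. Given the types, the remaining edges have the same law in both models. Since $\mathcal T$ is almost surely finite, Scheffé's lemma concludes the proof. ∎

**Proof of Lemma 6.2.** (b) Put $\kappa_1=\min(\kappa,1)$ and
$$\omega(\tau_0,\dots,\tau_j)=\frac{\prod_{i=1}^j\kappa_1(\tau_{i-1},\tau_i)}{\kappa_1^{(j)}(\tau_0,\tau_j)}.$$
For almost every pair $(\tau_0,\tau_j)$, the integral of $\omega$ over the inner variables is one. For prescribed spins, take instead $2^{j-1}$ times the indicator that all inner spins are $+$.

Define
$$f=\omega\,\exp\Big(\sum_{0<i<j}d(\tau_i)\Big)\Big/\prod_{i=1}^j\kappa(\tau_{i-1},\tau_i),$$
with $f=0$ where $\omega=0$. Let $\mathcal A_R$ be the set on which $f$ and all the $\kappa(\tau_{i-1},\tau_i)$ are at most $R$. Then $m_R=\int_{\mathcal A_R}\omega$ increases to $1$.

Put $n'=n+j-1$. Let $Y$ be $1/n'$ times the sum of $f1_{\mathcal A_R}$ over the paths of length $j$ in $G_{n'}$ whose inner vertices have degree two. Given the types, the event that a specified sequence of vertices is such a path is independent of the graph induced on the $n$ vertices other than its inner ones.

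Let $G^+$ be the graph with the planted path. By (C.1) and bounded convergence, uniformly over isomorphism-invariant events $\mathcal E$,
$$\big|\mathbb E[Y1_{G_{n'}\in\mathcal E}]-\mathbb P(G^+\in\mathcal E)\big|\le1-m_R+o(1).$$

The same computation gives $\mathbb EY\to m_R$, and shows that disjoint pairs of paths contribute $m_R^2+o(1)$ to $\mathbb EY^2$. Two intersecting paths form a connected graph whose edges have probability at most $R/n'$. Such pairs therefore contribute $O(1/n)$. Thus $Y\to m_R$ in $L^2$. Letting $R\to\infty$ proves (b).

(a) Use the same argument with $Y=(n+1)^{-1}\sum_{v\text{ isolated}}e^{d(\tau_v)}1_{d(\tau_v)\le R}$. For prescribed spins, restrict the sum to one spin and double it. ∎

**Proof of Lemma 6.3.** By monotonicity, we may replace $\kappa$ by a truncation $\min(\kappa,L)$ whose operator norm still exceeds $\rho_1$. Truncation preserves positive regularity. So assume that $\kappa$ is bounded.

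Apply the Perron–Frobenius theorem for positive kernels to an odd power of $T$. It shows that $\rho$ has a unit eigenfunction $\varphi>0$, and that the norm of $T$ on $\varphi^\perp$ is smaller than $\rho$.

Let $Z_t(f)$ be the sum of $f$ over the types of generation $t$. Conditioning generation by generation, and using $\|T^i1\|_\infty\le C\rho^i$, we obtain
$$\mathbb EZ_t(f)^2=\sum_{i=0}^t\big\langle T^i1,(T^{t-i}f)^2\big\rangle\le C\sum_{i=0}^t\rho^i\|T^{t-i}f\|_2^2.$$
For $f=\varphi$ this is $O(\rho^{2t})$, while $\mathbb EZ_t(\varphi)=\rho^t\int\varphi\,d\pi$. By the Paley–Zygmund inequality, there are $c,c_0>0$ with $\mathbb P(Z_t(\varphi)\ge c\rho^t)\ge2c_0$ for all $t$. For $f\perp\varphi$, the bound is $o(\rho^{2t})\|f\|_2^2$, uniformly in $f$.

Write $\kappa(\cdot,\tau)=\rho\varphi(\tau)\varphi+f_\tau$ with $f_\tau\perp\varphi$. Then
$$\Lambda(\tau)=\rho\,\varphi(\tau)Z_{t-1}(\varphi)+Z_{t-1}(f_\tau),$$
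and the last term is $o(\rho^t)$ in $L^2(\mathbb P\otimes\pi)$. Since $\varphi>0$ almost everywhere and $\rho_1<\rho$, the lemma follows. ∎
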